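\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{art}[prop]{}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathscr Y}
\newcommand{\U}{\mathscr U}
\newcommand{\Wc}{\mathscr W}
\newcommand{\Oc}{\mathscr O}
\newcommand{\p}{\mathfrak p}
\newcommand{\kc}{K^\circ}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Normal compactifications of toric varieties\\ over a valuation ring of arbitrary rank}
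\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using fans over ordered groups, we study when a normal toric variety over an arbitrary valuation ring has an equivariant open embedding into a proper \emph{normal} toric variety over the same ring. We show that the only obstructions lie at the non-maximal primes $\p$ with $\p\neq\p^2$. In relative dimension at least three, all normal toric varieties have such an embedding if and only if there is no such prime. In relative dimension at most two, a given variety has one if and only if its fibers over these primes are reduced. This extends theorems of Soto and Friedenberg for valuation rings of rank one.
\end{abstract}

\section{Introduction}

By a theorem of Sumihiro \cite{sumihiro}, a normal toric variety over a field is an invariant open subset of a complete one. In combinatorial terms, every rational fan is a subfan of a complete rational fan. Direct proofs of this statement are given in \cite{ewaldishida} and \cite{rohrer}.

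Let now $\kc$ be a valuation ring with fraction field $K$, and let $\T$ be a split torus of rank $n\geq1$ over $\kc$. A \emph{$\T$-toric variety} is an integral separated flat $\kc$-scheme of finite type with an action of $\T$, whose generic fiber contains $\T_K$ as a dense open subset on which the action is by translation. An \emph{equivariant completion} is an equivariant open immersion into a proper $\T$-toric variety. We call it a \emph{normal completion} if the latter is normal.

Normal $\T$-toric varieties were classified in \cite[Ch.~IV \S3]{kkms} for discrete valuation rings. Gubler and Soto \cite{gublersoto}, building on \cite{gubler}, classified them for all valuation rings of rank one. In that setting Soto \cite[Theorem 1]{soto} proved that every normal $\T$-toric variety has an equivariant completion. It need not be normal, and one cannot simply normalize it, since the normalization may fail to be of finite type. Friedenberg \cite[Theorem 1.1]{friedenberg} showed, again in rank one, that a normal completion exists after a finite extension of $K$, and over $\kc$ itself if the value group is discrete or divisible. Toric schemes over valuation rings of finite rank were constructed by Foster and Ranganathan \cite{fosterranganathan}, who left their classification open.

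We consider the completion problem for an arbitrary valuation ring, without extending $K$. Let us call a prime $\p\subset\kc$ \emph{critical} if it is not maximal and $\p\neq\p^2$. The second condition says that the value group of $\kc_\p$ has a least positive element. We write $\Y_\p$ for the base change of $\Y$ to $\kc_\p$.

\begin{theorem}\label{thm1}
Let $\Y$ be a normal $\T$-toric variety over a valuation ring $\kc$ of arbitrary rank.
\begin{enumerate}
\item[(a)] $\Y$ has an equivariant completion.
\item[(b)] $\Y$ has a normal completion if and only if, for every critical prime $\p$, the variety $\Y_\p$ has a normal completion over $\kc_\p$ with reduced closed fiber.
\end{enumerate}
In particular, if $\kc$ has no critical prime, then $\Y$ has a normal completion.
\end{theorem}

There is no critical prime in rank one, so the theorem contains Soto's result and shows that no extension of $K$ is needed in Friedenberg's. There is none either if the value group is $\ell$-divisible for some prime number $\ell$, or if it is a lexicographic product such as $\Z[1/2]\times(\Z+\sqrt2\Z)\times\Z$. The value groups $\Z\times\Z$ and $\Z\times\Q$ each give one critical prime. Our second result shows that the last assertion of Theorem \ref{thm1} is optimal, and makes the criterion explicit in low dimension.

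\begin{theorem}\label{thm2}
Let $\kc$ be a valuation ring of arbitrary rank.
\begin{enumerate}
\item[(a)] If $n\leq2$, a normal $\T$-toric variety has a normal completion if and only if its fibers over the critical primes are reduced.
\item[(b)] If $n\geq3$, all normal $\T$-toric varieties have a normal completion if and only if $\kc$ has no critical prime. If there is a critical prime, there is a strictly semistable $\T$-toric variety without a normal completion.
\end{enumerate}
\end{theorem}

Together with Example \ref{nonreduced}, this determines all pairs $(\kc,n)$ for which normal completions always exist. For an individual variety with $n\geq3$, the condition at a critical prime includes the problem of completing a complex of lattice polyhedra by lattice polyhedra. We do not reduce it further.

The proofs are combinatorial. One has to complete a polyhedral complex with rational slopes while keeping its vertices in the value group. A small displacement of a vertex usually destroys the rationality of the slopes, and in higher rank the value group need not even be dense in its divisible hull. Our method is to \emph{increase} the rank. We replace each archimedean piece $\Lambda\simeq\Z^r$ of the data by its diagonal image in the lexicographic product
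\[\Lambda_\Q\times\Z[1/2]^r\times\Z[1/3]^r.\]
Over such products the problem can be solved one factor at a time. Since $2$ and $3$ are coprime, the solution can then be specialized back to the value group.

Two ingredients are taken from earlier work. The passage to a rational fan of higher dimension in \ref{model} is Friedenberg's combinatorial noetherian reduction \cite[Theorem 1.3]{friedenberg}, adapted to arbitrary rank. The example for Theorem \ref{thm2}(b) is built on the triangulated prism behind Sch\"onhardt's polyhedron \cite{schoenhardt}, see also \cite{rambau}.

In \S2 we describe normal $\T$-toric varieties in arbitrary rank by fans. For lack of a published reference, we include proofs. In \S3 we prove the completion theorem for fans, Proposition \ref{descent}. In \S4 we give the examples and prove both theorems.

\begin{center}{\it Notation}\end{center}

An \emph{ordered group} is a totally ordered abelian group $G$, and $G_\Q$ is its divisible hull. Products are ordered lexicographically, with the first factor dominant. Order preserving homomorphisms need not be injective. If $G$ has a least positive element $\varepsilon$, we put $G^\sharp:=G+\Q\varepsilon\subset G_\Q$. Otherwise $G^\sharp:=G$.

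We fix a valued field $(K,v)$ with value group $\Gamma$. Primes $\p$ of $\kc$ correspond to convex subgroups $H$ of $\Gamma$, in such a way that $\kc_\p$ has value group $\Gamma/H$. Thus $\p$ is critical if and only if $H\neq0$ and $\Gamma/H$ has a least positive element.

Let $M$ be the character lattice of $\T$, let $N$ be its dual, and put $N_G:=N\otimes G$. A \emph{monomial} is an element $a\chi^u\in K[M]$ with $a\neq0$. Its \emph{exponent} is $(u,v(a))\in M\times\Gamma$. All fans and polyhedral complexes are finite.

\section{Toric varieties over valuation rings}

The first order theory of non-zero divisible ordered groups is complete \cite[\S3.1]{marker}. So a first order statement about linear inequalities with given rational slopes, valid over $\R$ for all constant terms, is valid over every such group. We use this freely for Farkas' lemma, linear programming duality, and elementary facts on faces and tangent cones.

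\begin{art}\label{lp}
Let $G$ be an ordered group. We view $m=(u,c)\in M_\Q\times G_\Q$ as the function $m(w)=\gen{u,w}+c$ on $N_{G_\Q}$, and call $u$ its \emph{slope}. A finite set $S\subset M_\Q\times G_\Q$ is \emph{admissible} if its slopes span $M_\Q$. Let $\gen S$ be the $\Q_{\geq0}$-cone generated by $S$ and all $(0,c)$ with $c\geq0$, and put
\[P(S):=\{w\in N_{G_\Q}\mid m(w)\geq0\text{ for all }m\in S\}.\]
For $w\in P(S)$, let $C_w$ be the cone generated by the slopes of the $m\in S$ with $m(w)=0$. The point $w$ is a \emph{vertex} if $C_w$ spans $M_\Q$.

Applying a homomorphism $\varphi:G\to G'$ to the constant terms gives an admissible set $\varphi S$. For the quotient by a convex subgroup $H$ we write $S/H$. The following facts hold for all order preserving $\varphi$.
\begin{enumerate}
\item[(P1)] There is a rational combination $c_S\leq0$ of the constant terms of $S$, independent of $\varphi$ and with $(0,c_S)\in\gen S$, such that $P(\varphi S)\neq\emptyset$ if and only if $\varphi(c_S)=0$.
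\item[(P2)] Suppose $P(S)\neq\emptyset$. The cones $C_w$ of the vertices cover the cone $C$ generated by all slopes. For $u\in C_w$, we have $(u,c)\in\gen S$ if and only if $\gen{u,w}+c\geq0$. The vertices of $P(\varphi S)$ are exactly the images of the vertices of $P(S)$.
\end{enumerate}
For (P1), take generators of the cone of non-negative relations among the slopes. Let $c_S$ be the minimum of $0$ and the corresponding combinations of constant terms, and apply Farkas' lemma. The first two assertions of (P2) are linear programming duality, and vertices clearly map to vertices. Conversely, a vertex $w'$ of $P(\varphi S)$ is the unique minimum point of some $u\in C$. If $u\in C_w$, then $\varphi(w)$ is also a minimum point, so $w'=\varphi(w)$.

Let $H_S$ be the smallest convex subgroup with $c_S\in(H_S)_\Q$. Then $P(S/H_S)\neq\emptyset$, and $\gen S$ is the full preimage of $\gen{S/H_S}$.
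\end{art}

\begin{definition}\label{fan}
Two admissible sets $S,S'$ are \emph{compatible} if they have a \emph{separator}, that is, an element $m$ with
\[m\in\gen S,\qquad -m\in\gen{S'},\qquad S'\subset\gen{S,-m},\qquad S\subset\gen{S',m}.\]
A \emph{$G$-fan} $\Sigma$ is a non-empty finite family of pairwise compatible admissible sets. Its \emph{support} $|\Sigma|$ is the union of the $P(S)$ for $S\in\Sigma$, and its \emph{vertices} are their vertices.

We call $\Sigma$ \emph{complete} if $|\varphi\Sigma|=N_{G'_\Q}$ for all order preserving $\varphi:G\to G'$. We call it \emph{integral} if the vertices of $\varphi\Sigma$ lie in $N_{G'}$ for all such $\varphi$. A \emph{completion} of $\Sigma$ is a complete $G$-fan containing $\Sigma$.
\end{definition}

All these properties are preserved by order preserving homomorphisms. By \ref{lp}, a fan is integral if and only if, for each member $S$, the vertices of $P(S/H_S)$ lie in $N_{G/H_S}$. Members with $P(S)=\emptyset$ are allowed. They will describe affine charts which miss the closed fiber.

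\begin{remark}
Friedenberg \cite{friedenberg} gives admissible fans over non-archimedean ordered fields which have no completion. His definition does not ask the polyhedra to fit together modulo every convex subgroup, as ours does, so there is no conflict with \S3.
\end{remark}

\begin{lemma}\label{vertices}
(a) If a vertex of a $G$-fan lies in $P(S)$ for a member $S$, then it is a vertex of $P(S)$.

(b) A complete $G$-fan whose vertices lie in $N_G$ is integral.
\end{lemma}

\begin{proof}
The intersection $P(S)\cap P(S')$ is the face of both polyhedra on which a separator vanishes. This gives (a). For (b), lift a vertex $\bar w$ of $P(S/H_S)$ to a point of $N_{G_\Q}$. This point lies in some $P(S')$. By (a), $\bar w$ is a vertex of $P(S'/H_S)$. By (P2), it is the image of a vertex of $P(S')$.
\end{proof}

For an admissible set $S$ over $\Gamma$, let $K[M]^S$ be the $\kc$-algebra spanned by the monomials with exponent in $\gen S$. The next proposition extends results of \cite[\S6]{gubler} and \cite[\S4]{fosterranganathan}.

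\begin{prop}\label{affine}
Let $\p$ be a prime of $\kc$ with convex subgroup $H$.
\begin{enumerate}
\item[(a)] $K[M]^S$ is normal with fraction field $K(M)$, and its localization at $\p$ is $K[M]^{S/H}$. If $S\subset M\times\Gamma$, it is integral over the algebra generated by the monomials with exponent in $S$.
\item[(b)] It is of finite type if and only if the vertices of $P(S/H_S)$ lie in $N_{(\Gamma/H_S)^\sharp}$.
\item[(c)] In that case, its fiber over $\p$ is reduced if and only if the vertices of $P(S/H)$ lie in $N_{\Gamma/H}$.
\end{enumerate}
\end{prop}

\begin{proof}
The statements on localization and integral dependence follow from the definition of $\gen S$. We have $K[M]^S=K[M]^{S/H_S}$, and the localization of $\kc$ corresponding to $H_S$ has the form $\kc[1/f]$. So we may assume $P(S)\neq\emptyset$ in (a) and (b). In (c) we may assume that $\p$ is maximal, and again that $P(S)\neq\emptyset$, since otherwise the fiber is empty.

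By (P2), $K[M]^S$ is the subring of $K[C\cap M]$ on which the valuations
\[\textstyle\sum a_u\chi^u\longmapsto\min_u\,(v(a_u)+\gen{u,w})\]
are non-negative for all vertices $w$. Its part of degree $u$ is non-zero for each $u\in C\cap M$. This proves (a).

Let $w$ be a vertex. If $w\in N_\Gamma$, the part of $K[M]^S$ with degrees in $C_w$ is isomorphic to $\kc[C_w\cap M]$. Suppose that $\Gamma$ has a least positive element $\varepsilon$ and that $w=w_1+\varepsilon w_0$ with $w_1\in N_\Gamma$ and $w_0\in N_\Q$. Then this part is spanned by the monomials with exponents $(u,k\varepsilon-\gen{u,w_1})$, where $u\in C_w\cap M$, $k\in\Z$ and $k+\gen{u,w_0}\geq0$. In both cases it is finitely generated by Gordan's lemma. So the condition in (b) is sufficient.

Conversely, assume that $K[M]^S$ is of finite type. Its part of degree $0$ is $\kc$, so each graded part is a finite $\kc$-module by Dickson's lemma. For $u\in C_w\cap M$, let $a_u\chi^u$ generate the part of degree $u$. Then
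\[\delta_u:=v(a_u)+\gen{u,w}\geq0\]
is smaller than every positive element of $\Gamma$. If $\delta_u>0$, choose $k\geq1$ with $k\delta_u\in\Gamma$. Distinct elements of $\Gamma$ differ by more than $\delta_u$, so $\Gamma\cap(0,k\delta_u]$ is finite. Hence $\Gamma$ has a least positive element $\varepsilon$, and $\delta_u\in\Q\varepsilon$. In all cases $\gen{u,w}\in\Gamma^\sharp$. Since $C_w\cap M$ generates $M$, we get (b).

The closed fiber has the classes of the $a_u\chi^u$ as a basis, and its nilradical is graded. If $\gen{u,w}\in\Gamma$, then $\delta_u=0$ and no power of the class of $a_u\chi^u$ vanishes. Otherwise $\delta_u>0$, and the $k$-th power vanishes as soon as $k\gen{u,w}\in\Gamma$. This proves (c).
\end{proof}

\begin{art}\label{proper}
Let $\Sigma$ be a $\Gamma$-fan whose algebras $K[M]^S$ are of finite type. A separator of $S$ and $S'$ can be scaled to be the exponent of a monomial $b$, and then
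\[K[M]^S[b^{-1}]=K[M]^S\cdot K[M]^{S'}=K[M]^{S'}[b].\]
Therefore the schemes $\U_S:=\Spec K[M]^S$ glue to a normal $\T$-toric variety $\Y_\Sigma$.

A $\T$-toric variety is proper if and only if every valuation $\nu$ of $K(M)$ which is non-negative on $\kc$ has a center on it \cite[Tag 0894]{stacks}. On monomials, such a valuation has the form $\nu(a\chi^u)=\varphi(v(a))+\gen{u,w}$ with $\varphi$ order preserving. Every pair $(\varphi,w)$ occurs, as one sees by taking the minimum over the terms of a Laurent polynomial. The valuation has a center on $\U_S$ if and only if $w\in P(\varphi S)$. Hence $\Y_\Sigma$ is proper if and only if $\Sigma$ is complete.
\end{art}

In rank one, the following classification is due to Gubler and Soto \cite{gublersoto}.

\begin{prop}\label{classification}
Every normal $\T$-toric variety $\Y$ is covered by open subsets of the form $\U_S$, and any two such subsets have compatible $S$. Hence $\Y=\Y_\Sigma$ for a $\Gamma$-fan $\Sigma$, and every normal completion of $\Y$ is given by a completion of $\Sigma$.
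\end{prop}

\begin{proof}
Let $y\in\Y$ and $\Oc:=\Oc_{\Y,y}$. We first show that every non-zero $f\in\Oc$ is a quotient of two sums of monomials lying in $\Oc$, with denominator in $\Oc^\times$.

Write $f=g/h$, where $g=\sum g_u$ and $h=\sum h_u$ are coprime elements of $K[M]$, decomposed by degree. Let $\alpha:\T\times\Y\to\Y$ be the action, and let $t^u$ denote the characters of the first factor. Then $\alpha^*g=\sum g_ut^u$ and $\alpha^*h=\sum h_ut^u$ are coprime in $K(M)[t^{\pm1}]$, since they arise from $g,h$ by a field extension and a rescaling of the variables. As $\alpha^*f$ is regular at $(1,y)$, it equals $p/q$ with $p,q\in\Oc[t^{\pm1}]$ and $q(1)\in\Oc^\times$. Thus
\[p=\rho\cdot\alpha^*g,\qquad q=\rho\cdot\alpha^*h\qquad\text{for some }\rho\in K(M)[t^{\pm1}].\]
The normal ring $\Oc$ is an intersection of valuation rings. Gauss' lemma for each of them shows that $rg_u,rh_u\in\Oc$ for all $u$ and all coefficients $r$ of $\rho$. The unit $q(1)$ is the sum of the elements $rh$, so some $rh$ is a unit. Then some $rh_{u_0}$ with the same $r$ is a unit. Now $f=(g/h_{u_0})/(h/h_{u_0})$ is the desired expression.

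Apply this to generators of the ring of an affine neighborhood of $y$. We obtain a $\kc$-algebra $B$, generated by finitely many monomials, of which $\Oc$ is the localization at a prime. Let $\Wc\subset\Y$ be the set of points whose local ring, as a subring of $K(M)$, is a local ring of $\Spec B$. Since both schemes are separated and of finite type, $\Wc$ is identified with an open subscheme of each of them.

By faithful flatness, the local ring of a point of $\T\times\Y$ meets $K(M)$ in the local ring of its projection to $\Y$, and likewise for $\Spec B$. So $\T\times\Wc$ is the set of common local rings of $\T\times\Y$ and $\T\times\Spec B$. The automorphisms $(t,x)\mapsto(t,tx)$ of these two schemes agree on the function field. Hence $\Wc$ is invariant in both $\Y$ and $\Spec B$. The radical ideal of its complement in $\Spec B$ is therefore graded, and there is a monomial $b\in B$ with $y\in\Spec B[b^{-1}]\subset\Wc$. The ring $B[b^{-1}]$ is normal, so it has the form $K[M]^S$ by Proposition \ref{affine}(a).

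Let $\U_S=\Spec A$ and $\U_{S'}=\Spec A'$ be open in $\Y$. Their intersection is $\Spec AA'$. Being invariant, it is a union of principal open subsets of $\U_S$ given by monomials. These monomials generate the unit ideal of $AA'$. The part of degree $0$ of $AA'$ is a local ring, so one of them, say $f$, is a unit of $AA'$. Thus $AA'=A[f^{-1}]$, and likewise $AA'=A'[f'^{-1}]$ for a monomial $f'\in A'$.

A sum of monomials of equal degree is a $\kc$-multiple of one of them. So $f^{-1}=gg'$ and $f'^{-1}=hh'$ with monomials $g,h\in A$ and $g',h'\in A'$. The monomial $fgh\in A$ has inverse $f'g'h'\in A'$, and its exponent is a separator of $S$ and $S'$.
\end{proof}

\section{Integral completions of fans}

We use two facts on rational fans. Every rational fan is a subfan of a complete rational fan \cite{ewaldishida,rohrer}. If two rational cones meet in a common face, there is a rational linear form which is non-negative on the first, non-positive on the second, and cuts out this face on both \cite[Lemma 1.2.13]{cls}. We call the second fact the separation lemma.

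\begin{art}\label{model}
Let $\Sigma$ be a $G$-fan, and fix a separator for each pair of members. Choose a finite set $E$ of positive elements of $G$, with $\Q$-span $W$. We take $E$ so large that all members and separators lie in $M_\Q\times W$, and that the relations of Definition \ref{fan} hold using only elements $(0,c)$ with $c\in E$. For $S\in\Sigma$, let
\[\tau_S\subset N_\R\times\Hom(W,\R)\]
be the cone dual to $S\cup(\{0\}\times E)$. These cones are rational and pointed, and $\tau_S\cap\tau_{S'}$ is the face of both cut out by the separator. With their faces they form a rational fan $\Phi$.

Let $\ov\Phi$ be a complete rational fan containing $\Phi$. For $\tau\in\ov\Phi$, choose a finite set $S_\tau\subset M_\Q\times W$ generating $\tau^\vee$. Put $\ov\Sigma:=\Sigma\cup\{S_\tau\mid\tau\in\ov\Phi\}$.
\end{art}

\begin{lemma}\label{completion}
$\ov\Sigma$ is a completion of $\Sigma$. More generally, $\psi\ov\Sigma$ is a complete $G'$-fan for every ordered group $G'$ and every linear map $\psi:W\to G'_\Q$ which is non-negative on $E$.
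\end{lemma}

\begin{proof}
We have $\gen{\psi S}=\gen{\psi S_{\tau_S}}$. The separation lemma gives separators for the sets $S_\tau$ whose relations do not involve the order of $G$, so $\psi\ov\Sigma$ is a fan. For $w\in N_{G'_\Q}$, the pair $(w,\psi)$ is a point of the ambient space of $\ov\Phi$ with coordinates in $G'_\Q$. It satisfies the inequalities of some $\tau\in\ov\Phi$, which means that $w\in P(\psi S_\tau)$. The same applies to $\varphi\psi$ for every order preserving $\varphi$.
\end{proof}

In particular, we may add to any fan the faces of its members, that is, the sets obtained by turning some inequalities into equations. They correspond to cones of $\Phi$. To control the new vertices of $\ov\Sigma$, we need some freedom in the choice of $\ov\Phi$.

\begin{lemma}\label{flexible}
Let $\Phi$ be a rational fan, and let $X$ be a set of rational vectors whose positive multiples are dense in the ambient space. Then $\Phi$ is contained in a complete rational fan all of whose cones have the form
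\[\tau_0+\R_{\geq0}\xi_1+\dots+\R_{\geq0}\xi_j,\]
where $\tau_0\in\Phi$, $j\geq0$, and the $\xi_i\in X\setminus|\Phi|$ are linearly independent modulo the span of $\tau_0$.
\end{lemma}

\begin{proof}
Take any rational completion. For each cone $\tau\notin\Phi$, in order of decreasing dimension, perform the star subdivision at a rational vector $\xi_\tau$ in its relative interior. The cones of the resulting fan have the stated form, except that the $\xi_\tau$ need not lie in $X$.

Choose small vectors $\delta_\tau$ such that $\xi_\tau+\delta_\tau$ is a positive multiple of an element of $X$. There is a unique map $\eta$ which is linear on each cone, vanishes on $|\Phi|$, and sends $\xi_\tau$ to $\delta_\tau$. If the $\delta_\tau$ are small enough, its Lipschitz constant is less than $1$. Then $\mathrm{id}+\eta$ is a homeomorphism by the contraction principle. It carries our fan to a complete fan with the required properties.
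\end{proof}

We now lift completions from $G'$ to $G=G'\times A$, where $A$ is a non-zero subgroup of $\R$. Note that $A$ is the smallest non-zero convex subgroup of $G$.

\begin{lemma}\label{disjoint}
Let $S,S'$ be admissible over $G=G'\times A$. If $S/A$ and $S'/A$ are compatible and $P(S)\cap P(S')=\emptyset$, then $S$ and $S'$ are compatible.
\end{lemma}

\begin{proof}
By (P1) for $S\cup S'$, there are $x\in\gen S$, $x'\in\gen{S'}$ and $c>0$ with $x+x'=(0,-2c)$. Put $m_1:=x+(0,c)$, so that $-m_1=x'+(0,c)$. Lift a separator of $S/A$ and $S'/A$ to $m_0\in\gen S$. Then $-m_0+(0,h)\in\gen{S'}$ for some $h\in A_\Q$. Choose an integer $k$ with $kc>|h|$ and put $m:=m_0+(k+1)m_1$. We get
\[m-(0,c)\in\gen S,\qquad -m-(0,c)\in\gen{S'}.\]
So $\gen{S,-m}$ contains $(0,-c)$, and hence $\{0\}\times A_\Q$. It also contains $-m_0$, so its image modulo $A$ contains $S'/A$. It follows that $S'\subset\gen{S,-m}$. In the same way $S\subset\gen{S',m}$.
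\end{proof}

The next lemma is only needed for the results with $n\leq2$.

\begin{lemma}\label{planar}
Let $n\leq2$ and $G=G'\times\Z$. Let $\Sigma$ be an integral $G$-fan such that $\Sigma/\Z$ is complete. Then $\Sigma$ is contained in a $G$-fan with vertices in $N_G$ whose support contains $\{w\}\times N_\Q$ for every vertex $w$ of $\Sigma/\Z$.
\end{lemma}

\begin{proof}
Fix a non-zero divisible ordered group $D\supset G'$. Read over $D\times\Q$, the non-empty polyhedra of $\Sigma$ and their faces form a complex $\Pi$. Read over $D$, those of $\Sigma/\Z$ form a complete complex $\Pi'$. We write $T_wF$ for the tangent cone of $F\in\Pi'$ at a vertex $w$, and $d_e$ for the direction of an edge $e$ issuing from $w$.

\emph{Step 1: fibers.} A \emph{matching family} over $F\in\Pi'$ assigns to each vertex $w$ of $F$ a polyhedron $Q_w\subset N_\Q$, with vertices in $N$ and recession cone $T_wF$, such that
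\[Q_w+\Q d_e=Q_{w'}+\Q d_e\quad\text{for each bounded edge $e=[w,w']$ of $F$.}\]
Let $P\in\Pi$, and let $F\in\Pi'$ be defined by its inequalities modulo $\Z$. For $y\in F$, the fiber $P_y:=\{x\in N_\Q\mid(y,x)\in P\}$ is cut out by the inequalities whose reduction vanishes at $y$. The fibers over the vertices are non-empty by (P2). If $y$ is interior to an edge $e$ at $w$, then $P_y=P_w+\Q d_e$. So the $P_w$ form a matching family. They determine the vertices of $P$ and its tangent cones there, hence $P$ itself.

Conversely, every matching family comes from a polyhedron $Q$ with vertices in $N_G$. Indeed, for each $w$ and each defining inequality $\gen{u,x}+c\geq0$ of $Q_w$, with $u\neq0$, impose the inequality $(u,(-\gen{u,w},c))$. The reductions define $\bigcap_w(w+T_wF)=F$. If a reduction coming from $w$ vanishes at another vertex $w'$, then $[w,w']$ is an edge because $n\leq2$. In that case the inequality holds on $Q_{w'}$ by the matching condition. So $Q$ has the prescribed fibers.

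\emph{Step 2: completing the fibers.} For a vertex $w$ of $\Pi'$, the non-empty fibers $P_w$ form a complex $\Pi_w$. We extend these to complete complexes $\ov\Pi_w$, in such a way that every cell belongs to exactly one matching family made of cells of these complexes. For $n=1$, any completions with vertices in $N$ will do. Let $n=2$, and draw the fibers in the plane $N_\R$.

For an edge $e$ of $\Pi'$, let $u_e\in M$ be primitive and constant on $e$. The images under $u_e$ of the cells of $\Pi_w$ whose recession cone contains $d_e$ form a complex $I_e$ of intervals with integer vertices. By Step 1, it does not depend on the endpoint $w$ of $e$. Fix a large integer $b$. Complete $I_e$ to $\ov I_e$ by adding those of the following cells which are not contained in $|I_e|$: the integers and the unit intervals $[a,a+1]$ in $[-b,b]$, and the half-lines $\pm[b,\infty)$. We call the added cells \emph{new}. We enlarge each $\Pi_w$ in four stages.

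(i) For every new point $a$ of $\ov I_e$, add a ray with direction $d_e$ on the line $u_e=a$, starting at a lattice point far out in that direction. These rays are disjoint from each other and from $|\Pi_w|$. Now every vertex $a$ of $\ov I_e$ is the image of a ray $\rho_{e,a}$ of our complex. Let $z_{e,a}$ be its endpoint.

(ii) Let $C$ be a two-dimensional cone $T_wF$ which is not the recession cone of a cell of $\Pi_w$. With suitable signs, $C=\{u_e\geq0,\ u_{e'}\geq0\}$, and $[b,\infty)$ is new for both $e$ and $e'$. Add $[z_{e,b},z_{e',b}]+C$ and its faces. This polyhedron lies in $\{u_e\geq b,\ u_{e'}\geq b\}$. That set is interior to $C$. It misses $|\Pi_w|$ because $b$ is large, and it misses the other new rays because they start far out.

(iii) For each new interval $[a,a+1]$ of $\ov I_e$ in turn, add the half-strip $Z$ bounded by $\rho_{e,a}$, $\rho_{e,a+1}$ and $[z_{e,a},z_{e,a+1}]$, with its faces. To see that this is allowed, note that the open strip $a<u_e<a+1$ has no lattice point. So an edge already present which meets this open strip must cross it completely. It cannot meet the relative interior of either ray. Hence it either equals $[z_{e,a},z_{e,a+1}]$ or misses $Z$ within the open strip. The interior of $Z$ thus meets no edge. Far out it is not covered, since the interval is new. So it is disjoint from all cells already present.

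(iv) At this point every two-dimensional cone $T_wF$ is the recession cone of exactly one cell. Moreover, $u_e$ maps the cells whose recession cone contains $d_e$ bijectively to the cells of $\ov I_e$. Consequently every half-line in the plane eventually lies in a cell, and the uncovered region is bounded. Draw non-crossing segments between existing vertices through this region for as long as possible. As for any plane polygonal region, this cuts it into triangles, which we add.

The first two sentences of (iv) give the required property of the complexes $\ov\Pi_w$.

\emph{Step 3: the fan.} Let $\ov\Pi$ be the set of polyhedra given by the matching families of cells of the $\ov\Pi_w$. It contains $\Pi$, is closed under taking faces, and covers each $\{w\}\times N_\Q$. Suppose that the relative interiors of $Q_1,Q_2\in\ov\Pi$ meet, and let $(w,x)$ be a vertex of $Q_1\cap Q_2$. Then $w$ is a vertex of $\Pi'$, and the tangent cone of $Q_i$ at $(w,x)$ is that of $(Q_i)_w$ at $x$. So the relative interiors of the two fibers meet. Hence the fibers coincide, and $Q_1=Q_2$. This shows that $\ov\Pi$ is a complex.

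Add to $\Sigma$ an admissible set defining each cell of $\ov\Pi$. Modulo $\Z$, all members define faces of members of $\Sigma/\Z$, so their reductions are compatible. Two members with disjoint polyhedra are then compatible by Lemma \ref{disjoint}. If the polyhedra meet, they have a common vertex $z$. Let $u$ be given by the separation lemma for their tangent cones at $z$. By Farkas' lemma, $(u,-\gen{u,z})$ is a separator.
\end{proof}

\begin{prop}\label{step}
Let $G=G'\times A$. Assume that $A$ is a non-zero divisible subgroup of $\R$, or that $A=\Z[1/\ell]$ for a prime number $\ell$, or that $A=\Z$ and $n\leq2$. Let $\Sigma$ be an integral $G$-fan. If $\Sigma/A$ has an integral completion, then so does $\Sigma$.
\end{prop}

\begin{proof}
Fix $0<\varepsilon\in A$. For each member $S'$ of an integral completion of $\Sigma/A$, add the set $S'\cup\{(0,-\varepsilon)\}$ to $\Sigma$. Its polyhedron is empty, so we get a fan by Lemma \ref{disjoint}. This fan is integral, since the polyhedron of a new member becomes non-empty only under homomorphisms which kill $A$. Thus we may assume that $\Sigma/A$ is complete.

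Let $w=(w',x)$ be a vertex of a completion $\ov\Sigma$ of $\Sigma$. Then $w'$ is a vertex of $\ov\Sigma/A$, hence of $\Sigma/A$, and so $w'\in N_{G'}$. By Lemma \ref{vertices}(b), it suffices to choose $\ov\Sigma$ so that $x\in N_A$ for all vertices. If $A$ is divisible, any completion will do. If $A=\Z$, take any completion of the fan of Lemma \ref{planar} and apply Lemma \ref{vertices}(a).

Let $A=\Z[1/\ell]$ and $\varepsilon=(0,1)$. In \ref{model} we take $\varepsilon\in E$, so that $W=W'\times\Q$ with $W'\subset G'_\Q$. Choose a basis $\gamma=(\gamma_1,\dots,\gamma_r)$ of $W'$. Then $\Phi$ is a fan in $N_\R\times\R^r\times\R$, contained in the half-space where the last coordinate $t$ is non-negative. Only finitely many linear maps $L:\R^r\to N_\R$ have a graph spanned by a cone of $\Phi$ in $\{t=0\}$. They are rational. Let $d$ be a common denominator, and take $\ov\Phi$ as in Lemma \ref{flexible} for
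\[X:=\bigl\{(y,b,\pm1)\bigm| y\in N_A,\ b\in dA^r\bigr\}.\]

Let $w=(w',x)$ be a vertex of the resulting completion. Let $\tau\in\ov\Phi$ be the smallest cone whose inequalities are satisfied by the point $(w,\gamma,\varepsilon)$. If $\tau\in\Phi$, then $w\in|\Sigma|$, so $w\in N_G$ by Lemma \ref{vertices}(a). Otherwise write $\tau=\tau_0+\sum_{i=1}^j\R_{\geq0}\xi_i$ as in Lemma \ref{flexible}, with $j\geq1$.

The elements of $S_\tau$ vanishing at $w$ lie in $\tau^\perp$, and their slopes span $M_\Q$. So the span of $\tau$ meets $N_\R$ trivially, and $\dim\tau\leq r+1$. The reduced point $(w',\gamma,0)$ lies in $\tau$. It also lies in a cone of $\Phi$, because $\Sigma/A$ is complete. Hence it lies in $\tau_0\cap\{t=0\}$. Since the $\gamma_i$ are linearly independent over $\Q$, the projection of this rational cone spans $\R^r$.

Comparing dimensions, we find that $j=1$, and that $\tau_0$ lies in $\{t=0\}$ and spans the graph of one of the maps $L$. Write $\xi_1=(y,b,\pm1)$. The equations of the span of $\tau$ give
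\[w=L(\gamma)\pm\varepsilon\,(y-L(b)).\]
Therefore $x=\pm(y-L(b))\in N_A$.
\end{proof}

We come to the main result of this section.

\begin{prop}\label{descent}
Let $\Delta$ be an ordered group and $\Sigma$ an integral $\Delta$-fan. Assume that $n\leq2$, or that $\Sigma/H$ has an integral completion for every convex subgroup $H$ such that $\Delta/H$ has a least positive element. Then $\Sigma$ has an integral completion.
\end{prop}

\begin{proof}
\emph{Step 1: finitely generated subgroups.} Choose a finitely generated subgroup $\Lambda\subset\Delta$ such that $\Lambda_\Q$ contains the constant terms of all members and of chosen separators. We also ask that $\Lambda$ contain lifts of the coordinates of the vertices of all $P(S/H_S)$. Then $\Sigma$ is an integral $\Lambda$-fan.

For $0\neq\lambda\in\Lambda$, let $H_\lambda$ be the smallest convex subgroup of $\Delta$ containing $\lambda$, and $H_\lambda^-$ the largest one not containing it. Only finitely many groups $H_\lambda$ occur. We regard $H_\lambda/H_\lambda^-$ as a subgroup of $\R$. It is dense or cyclic, and in the second case $\Delta/H_\lambda^-$ has a least positive element.

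If $n\geq3$ and the cyclic case occurs, let $H$ be the smallest of the corresponding groups $H_\lambda^-$. Otherwise put $H:=\Delta$. In both cases $\Sigma/H$ has an integral completion $\Sigma_0$, since over the zero group every fan is integral. So we may assume $H\neq0$.

As above, $\Sigma_0$ is an integral fan over a finitely generated subgroup $B_0\subset\Delta/H$ containing the image of $\Lambda$. Any completion of $\Sigma_0$ over $B_0$ has its vertices in $|\Sigma_0|$, so it is integral by Lemma \ref{vertices}. Thus $\Sigma/H$ has an integral completion over $B_0$.

Let $H_1\supsetneq\dots\supsetneq H_k$ be the groups $H_\lambda$ with $0\neq\lambda\in\Lambda\cap H$. Splitting the induced filtration, we write
\[\Lambda=\Lambda_0\times\Lambda_1\times\dots\times\Lambda_k\]
as an ordered group. Here $\Lambda_0$ embeds in $B_0$, and $\Lambda_j\subset H_j$ embeds in $H_j/H_j^-$ for $j\geq1$. We call $j\geq1$ \emph{dense} or \emph{cyclic} according to this quotient. By the choice of $H$, cyclic indices occur only if $n\leq2$.

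\emph{Step 2: increasing the rank.} For cyclic $j$, put $G_j:=\Lambda_j\simeq\Z$. For dense $j$, put $B_j:=(\Lambda_j)_\Q$. If $j$ is dense or $j=0$, choose a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda_j$, where we suppress the dependence on $j$, and embed
\[\Lambda_j\hookrightarrow G_j:=B_j\times\Z[1/2]^r\times\Z[1/3]^r,\qquad\lambda_i\mapsto(\lambda_i,e_i,e_i).\]
For $j=0$ we choose the basis so that $\lambda_i\equiv d_ig_i$ modulo $H$, for a basis $g_1,g_2,\dots$ of $B_0$ and integers $d_i>0$.

These maps give an order preserving embedding $\iota:\Lambda\to G:=G_0\times\dots\times G_k$. The $G$-fan $\iota\Sigma$ is integral, and its image over the first factor $B_0$ has an integral completion. All other factors of $G$ are of the kind allowed in Proposition \ref{step}. Applying it once for each factor, we find an integral completion of $\iota\Sigma$. Apply \ref{model} to this completion. We get a finite set $E$ and a larger completion $\ov\Sigma$, whose vertices still lie in $N_G$ by Lemma \ref{vertices}(a).

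\emph{Step 3: the required specialization.} Choose a subgroup $G^0=\prod G_j^0$ containing $\iota(\Lambda)$, the set $E$, and the coordinates of the vertices of $\ov\Sigma$. We can take $G_j^0=G_j$ for cyclic $j$, and otherwise
\[G_j^0=B_j^0\times(2^{-a}\Z)^r\times(3^{-a}\Z)^r,\]
where $B_0^0=B_0$ and $B_j^0=d^{-1}\Lambda_j$ for dense $j$, with suitable integers $a,d\geq1$. Consider the finitely many non-zero values $m(w)$, where $m\in S\in\ov\Sigma$ and $w$ is the common zero of $n$ elements of $S$ with independent slopes. Enlarge $E$ to a finite set $E'\subset G^0$ of positive elements containing a positive multiple of each $|m(w)|$.

It suffices to find a homomorphism $\psi:G^0\to\Delta$ which is positive on $E'$ and satisfies $\psi\iota=\mathrm{id}_\Lambda$. Indeed, $\psi\ov\Sigma$ is then a completion of $\Sigma$ by Lemma \ref{completion}. Since $\psi$ preserves the signs of the values $m(w)$, the vertices of $\psi\ov\Sigma$ are the images of those of $\ov\Sigma$. They lie in $N_\Delta$, and Lemma \ref{vertices}(b) applies.

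\emph{Step 4: construction of $\psi$.} For cyclic $j$, let $\psi$ be the inclusion of $G_j=\Lambda_j$ in $\Delta$. For dense $j$, we have to choose the images $x_i,y_i,z_i\in H_j$ of the basis vectors $d^{-1}\lambda_i$, $2^{-a}e_i$, $3^{-a}e_i$, subject to
\begin{equation}\label{bezout}
d\,x_i+2^ay_i+3^az_i=\lambda_i\qquad(1\leq i\leq r).
\end{equation}
First read \eqref{bezout} in $\R\supset H_j/H_j^-$. For a small real number $s>0$, take the solution with $2^ay_i=s^i$ and $3^az_i=s^{r+i}$. It sends $(\beta,p,q)\in G_j^0$ to $\beta+O(s)$, and it sends $(0,p,q)$ to $\sum p_is^i+\sum q_is^{r+i}$. So for small $s$ it preserves the signs of the $j$-th components of the elements of $E'$. This is an open condition on real solutions.

The vector $(d,2^a,3^a)$ is primitive, hence a row of a matrix in $\mathrm{GL}_3(\Z)$. As $H_j/H_j^-$ is dense in $\R$, the solutions of \eqref{bezout} in $H_j$ therefore have dense image in the space of real solutions. Choose one whose image satisfies the open condition.

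We have now defined $\psi$ on $G_1^0\times\dots\times G_k^0$, with values in $H$. Since $H_{j+1}\subset H_j^-$, it is positive on the elements of $E'$ whose $G_0$-component is zero.

It remains to treat $j=0$. Lift each $g_i$ to $x_i\in\Delta$. For $i\leq r$ we have $\lambda_i-d_ix_i\in H$. Since $2^a$ and $3^a$ are coprime, there are $y_i,z_i\in H$ with $d_ix_i+2^ay_i+3^az_i=\lambda_i$. This defines $\psi$ on $G^0$ such that $\psi\iota=\mathrm{id}_\Lambda$, and such that $\psi$ is the projection to $B_0$ modulo $H$. In particular, $\psi$ is positive on the elements of $E'$ with non-zero $B_0$-component.

The remaining elements of $E'$ have a $G_0$-component of the form $(0,p,q)>0$. Their images lie in $H$, and we choose $0<h\in H$ bounding the absolute values of these images. For an integer $L$ and $i\leq r$, put $\eta_i:=L^{2r+1-i}h$ and $\zeta_i:=L^{r+1-i}h$. Replace $(x_i,y_i,z_i)$ by
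\[(x_i-2^a\eta_i-3^a\zeta_i,\ \ y_i+d_i\eta_i,\ \ z_i+d_i\zeta_i).\]
All properties obtained so far are preserved. The image of each remaining element changes by $h$ times a non-constant polynomial in $L$ with positive leading coefficient. For large $L$, the homomorphism $\psi$ is therefore positive on all of $E'$.
\end{proof}

\section{Normal equivariant compactification}

We apply \S3 to $\Delta=\Gamma^\sharp$. This group has the same divisible hull as $\Gamma$, hence the same fans and the same complete fans. It has no least positive element, and its quotients by non-zero convex subgroups are those of $\Gamma$. So its quotients with a least positive element correspond exactly to the critical primes.

\begin{lemma}\label{dictionary}
Let $\Y_\Sigma$ be a normal $\T$-toric variety.
\begin{enumerate}
\item[(a)] $\Sigma$ is integral over $\Gamma^\sharp$ if and only if the fibers of $\Y_\Sigma$ over the critical primes are reduced. This holds whenever $\Y_\Sigma$ is proper.
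\item[(b)] $\Y_\Sigma$ has a normal completion if and only if $\Sigma$ has an integral completion over $\Gamma^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrality over $\Gamma^\sharp$ asks that the vertices of $P(S/H_S)$ lie in $N_{\Gamma^\sharp}$ if $H_S=0$, and in $N_{\Gamma/H_S}$ otherwise. By Proposition \ref{affine}, this implies that $K[M]^S$ is of finite type, with reduced fibers over all non-maximal primes. Conversely, finite type implies this condition unless $H_S$ corresponds to a critical prime. In that case the condition says that the fiber over this prime is reduced.

The vertices of $\Sigma$ always lie in $N_{\Gamma^\sharp}$, so $\Sigma$ is integral if it is complete, by Lemma \ref{vertices}(b). This proves (a). Part (b) now follows from \ref{proper} and Proposition \ref{classification}.
\end{proof}

\begin{example}\label{nonreduced}
Let $\p$ be a critical prime with $\kc_\p=\kc[1/f]$ for some $f$. In finite rank, every critical prime has this form. Let $\pi$ generate $\p\kc_\p$. Then
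\[\Spec\kc_\p[x,y^{\pm1}]/(x^2-\pi y)\]
is the normal toric curve over $\kc$ given by $S=\{\pm(2,-v(\pi)),\,(0,-v(f))\}$. Its fiber over $\p$ is not reduced. So neither this curve nor its product with a torus has a normal completion.

If no critical prime has this form, then no $H_S$ corresponds to a critical prime, and the fan of every normal $\T$-toric variety is integral over $\Gamma^\sharp$. Hence, by Proposition \ref{descent}, for $n\leq2$ all normal $\T$-toric varieties have a normal completion if and only if no critical prime has this form.
\end{example}

From dimension three on, there is a further obstruction at every critical prime.

\begin{prop}\label{prism}
If $n\geq3$ and $\kc$ has a critical prime, there is a strictly semistable $\T$-toric variety without a normal completion.
\end{prop}

\begin{proof}
Let $H$ be the convex subgroup of a critical prime. Choose $\pi\in\kc$ such that $\delta:=v(\pi)$ maps to the least positive element of $\Gamma/H$. Write $N=\Z^3\times\Z^{n-3}$. Let $\Theta\subset\Q^3$ be the prism with vertices $a_0=0$, $a_1=e_1$, $a_2=e_2$ and $b_i=a_i+e_3$, with indices modulo $3$. These are its only lattice points. The diagonals $[a_i,b_{i+1}]$ divide its boundary into eight unimodular triangles $\sigma$.

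Let $O$ be the positive orthant in the last $n-3$ coordinates. The closed cones over the polyhedra $(\sigma\times O)\times\{1\}$ generate a rational fan in $N_\R\times\R$. Substituting $\delta$ for the last coordinate, we get an integral $\Gamma$-fan $\Sigma$ with polyhedra $\delta\sigma\times O$. The variety $\Y_\Sigma$ is strictly semistable, as its charts have coordinate ring
\[\kc[x,y,z,s^{\pm1},t_1,\dots,t_{n-3}]/(xyz-\pi).\]

Suppose that $\Sigma$ has an integral completion $\ov\Sigma$ over $\Gamma^\sharp$. We work modulo $H$ and identify $\Q$ with the convex subgroup $\Q\delta$ of $(\Gamma/H)_\Q$. Then $\Q\cap(\Gamma/H)=\Z$. Let $\mathbf 1:=(1,\dots,1)\in\Z^{n-3}$. Choose $0<t\in\Gamma/H$ so large that every function $(u',u'',c)$ occurring in $\ov\Sigma/H$ with $\gen{u'',\mathbf 1}\neq0$ has the sign of $\gen{u'',\mathbf 1}$ on $\Theta\times\{t\mathbf 1\}$.

The slices $\{x\mid(x,t\mathbf 1)\in P\}$ of the polyhedra $P$ of $\ov\Sigma/H$, together with their faces, form a complete complex. It contains the eight triangles, so it contains a subdivision of $\Theta$. Let $Z\subset\Theta$ be the three-dimensional cell containing the triangle $a_0a_1a_2$, and let $P$ be a polyhedron with slice $Z$.

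We claim that the vertices of $Z$ are lattice points. By the choice of $t$, all inequalities of $P$ have $\gen{u'',\mathbf 1}\geq0$. So the recession cone of $P$ contains the relative interior point $(0,\mathbf 1)$ of $\{0\}\times O$. By compatibility with $\Sigma$, these two cones meet in a common face, which must be $\{0\}\times O$. Thus all coordinates of every $u''$ are non-negative, and an inequality of $P$ which is tight somewhere on $Z\times\{t\mathbf 1\}$ has $u''=0$. If $x$ is a vertex of $Z$, the inequalities tight at $(x,t\mathbf 1)$ therefore cut out a face of $P$ on which the first three coordinates equal $x$. This face contains a vertex of $P$, which lies in $N_{\Gamma/H}$. The claim follows.

In particular, $Z$ contains some $b_i$. Then it contains the midpoint of $[a_{i+1},b_i]$, which is also the midpoint of the cell $[a_i,b_{i+1}]$. So this cell is a face of $Z$, and $b_{i+1}\in Z$. Repeating the argument gives $Z=\Theta$. But $[a_i,b_{i+1}]$ is not a face of $\Theta$, a contradiction. We conclude by Lemma \ref{dictionary}(b).
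\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) By Proposition \ref{classification}, we have $\Y=\Y_\Sigma$. We may assume that each $S\in\Sigma$ consists of the exponents of monomials generating $K[M]^S$. Apply \ref{model}, with $E$ so large that the group $\Lambda$ which it generates contains all constant terms of $\Sigma$. For $\tau\in\ov\Phi$, let $A_\tau$ be the $\kc$-algebra spanned by the monomials with exponent in $\tau^\vee\cap(M\times\Lambda)$. It is of finite type by Gordan's lemma, and $A_{\tau_S}=K[M]^S$. By the separation lemma,
\[A_{\tau\cap\tau'}=A_\tau A_{\tau'}=A_\tau[b^{-1}]=A_{\tau'}[b]\]
for a monomial $b$. So the schemes $\Spec A_\tau$ glue to a $\T$-toric variety containing $\Y$ as an invariant open subset. It is proper by Lemma \ref{completion} and the valuative argument of \ref{proper}.

(b) Let $\ov\Y$ be a normal completion of $\Y$ and let $\p$ be critical. Then $\ov\Y_\p$ is a normal completion of $\Y_\p$, and its closed fiber is reduced by Lemma \ref{dictionary}(a).

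Conversely, assume the condition in (b). Then the fibers of $\Y$ over the critical primes are reduced, so $\Sigma$ is integral over $\Gamma^\sharp$. Let $\p$ be critical, with convex subgroup $H$. By Proposition \ref{classification} over $\kc_\p$, the given completion of $\Y_\p$ comes from a completion of $\Sigma/H$. The latter is integral over $\Gamma/H$ by Proposition \ref{affine}(c) and Lemma \ref{vertices}(b). Proposition \ref{descent} now gives an integral completion of $\Sigma$ over $\Gamma^\sharp$. By Lemma \ref{dictionary}(b), $\Y$ has a normal completion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $n\leq2$, Proposition \ref{descent} shows that a $\Gamma^\sharp$-fan has an integral completion if and only if it is integral. With Lemma \ref{dictionary}, this gives (a). Part (b) follows from Theorem \ref{thm1} and Proposition \ref{prism}.
\end{proof}

\end{document}
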